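\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\wt}{\widetilde}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\title[Extinction in polyhedral domains]{Extinction of Fleming-Viot type processes in polyhedral domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fleming-Viot type process, extinction, polyhedral domain, perpetuity}

\begin{document}

\begin{abstract}
We show that a Fleming-Viot type process driven by Brownian motion can become extinct in a polyhedron. For every sufficiently large $N$ we construct a polyhedral cone in $\R^3$ in which $N$ particles reach the vertex in finite time, a.s. It follows that extinction has positive probability in a bounded polyhedral domain of any dimension $d\geq3$. This gives a negative answer to a problem of Bieniek, Burdzy and Finch.
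\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the most basic question about Fleming-Viot type processes, namely whether they exist for all times. We will show that the answer can be negative even if the boundary of the domain consists of finitely many flat pieces.

Let $N$ particles move as independent Brownian motions in a domain $D\subset\R^d$. A particle that hits $\partial D$ is killed, and at the same time one of the others, chosen uniformly, branches into two. Let $T_k$ be the $k$-th branching time, $T_0=0$, and $T_\infty=\lim_k T_k$. The event $\{T_\infty<\infty\}$ is called extinction.

It was claimed in \cite{BHM} that extinction never occurs, but the proof contained an error. Non-extinction was later established under assumptions on the boundary; see \cite{BBF,GK}. In particular, Bieniek, Burdzy and Finch \cite{BBF} proved it for Lipschitz domains with a small Lipschitz constant, and for $N=2$ in all polyhedral domains. They posed the case of more particles in a polyhedral domain as an open problem \cite[Sec.~1]{BBF}. Kwa\'snicki \cite{Kw} proved that two particles survive in every bounded domain. Recently Lin and Lu \cite{LL} constructed, for each $N\geq3$, a bounded domain in $\R^3$ in which extinction has positive probability. It is a ball with infinitely many spherical holes. The holes come from a periodic pattern which is asymmetric in the direction of travel, and this asymmetry carries the particles to the point where the holes accumulate.

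A polyhedron has no such pattern, because near each boundary point it is a cone. Nevertheless, we will prove in Theorem \ref{main} that for every $N\geq N_0$ one can remove from $\R^3$ finitely many infinite square pyramids with a common vertex so that, from every initial configuration,
\[
\P(T_\infty<\infty)=1 .
\]
The part of this domain inside a cube is a bounded polyhedral domain with $\P(T_\infty<\infty)>0$. Our argument does not give a value of $N_0$. It says nothing about $3\leq N<N_0$, planar polygons or convex domains.

We start from the point of view of Burdzy, Ko\l odziejek and Tadi\'c \cite[Sec.~7]{BKT}. They used scaling to reduce the two-particle process on the half-line to the recursion $X_n=A_nX_{n-1}+B_n$, and there the logarithm of the distance to the origin has a positive drift. In a cone, scaling bounds $T_\infty$ by a series of perpetuity type, which converges if the analogous drift is negative. One expects a positive drift, since particles close to the vertex die more often than the others. In other words, the distance from the vertex is an inherited trait, and selection favors its large values. We will design the cross-section of the cone so that the population responds to this selection by moving in the opposite direction. The cross-section stages, again and again, a contest that a family of particles wins only if it has not grown too much.

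Several ingredients are borrowed. The passage from soft killing to small obstacles is the homogenization of Cioranescu and Murat \cite{CM}; it was applied to the extinction problem in \cite{LL}. The fact that branching can turn a reversible motion into a circulation was shown in \cite{LL2}. Our version of it rests on selection against offspring variance, which goes back to Gillespie \cite{Gi}. Weighting particles by a ground state to obtain a Wright-Fisher type limit is due to Tough \cite{To}. The interaction between potential wells is computed as in semiclassical analysis \cite{HS}. Martingale problems and Laplace functionals for measure-valued processes are used in the usual way \cite{Da}.

\subsection{Organization of the paper}
Section \ref{sec:gen} contains notation, a general lemma on genealogies, and the definition of the response to selection.

In Section \ref{sec:neg} we construct a time-dependent diffusion with three types whose response is negative.

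In Section \ref{sec:net} we approximate it by time-homogeneous diffusions that have reversible mutation rates and return to their starting point.

In Section \ref{sec:wells} we obtain the latter diffusions as limits of Brownian particle systems with soft killing. One estimate is deferred to the Appendix.

In Section \ref{sec:soft} we deduce that a suitable killing rate, homogeneous of degree $-2$, drives the particles towards the origin.

In Section \ref{sec:poly} we replace this rate by thin pyramids and prove the main theorem.

\section{General results on Fleming-Viot type processes}\label{sec:gen}

Particles will be killed either on the boundary of a domain or at a rate depending on their position (``soft killing''). The branching rule is the same in both cases. Brackets $\langle\cdot,\cdot\rangle$ are predictable, and $\mu(f)=\int f\,d\mu$. Positive constants $c,C$ may change from line to line. Those that depend on $N$ are written $C_N$ until Section \ref{sec:poly}, where $N$ is fixed.

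\begin{lemma}\label{takeover}
Suppose that the lifetime of a particle is a.s. finite and has no atoms. Let $\zeta_1,\dots,\zeta_N$ be the lifetimes of the initial particles. Let $\Omega_j$ be the event that the first $N-1$ particles to die are the initial particles other than $j$, and that particle $j$ branches each time. Then
\[
\P(\Omega_j)\geq N^{-N}\,\P\big(\zeta_j=\max_i\zeta_i\big)^N .
\]
In particular, $\P(\bigcup_j\Omega_j)\geq N^{-2N}$.
\end{lemma}

\begin{proof}
Condition on the other lifetimes, $t_1<\dots<t_{N-1}=t$. Let $p=\P(\zeta_j>t)$, and let $P_i$ be the conditional probability of $\{\zeta_j>t\}$ given the motion of particle $j$ up to time $t_i$. The conditional probability of $\Omega_j$ is $(N-1)^{1-N}\E[\1_{\{\zeta_j>t\}}\prod_iP_i]$. We have $\E[1/P_i\mid\zeta_j>t]\leq1/p$, so $\E[\log P_i\mid \zeta_j>t]\geq\log p$. By Jensen's inequality, $\E[\1_{\{\zeta_j>t\}}\prod_iP_i]\geq p^N$. Now average over $t$ and use Jensen's inequality again.
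\end{proof}

Let $\kappa,\eps>0$ be parameters, and put
\[
K=\kappa N/2,\qquad \Lambda=N^{1/10}.
\]
Let $\bS$ be the sphere of radius $\sqrt\Lambda/\eps$ and $\Delta$ its Laplacian. We describe $y\in\R^3\setminus\{0\}$ by its direction $\theta\in\bS$ and by $\rho=\eps^{-1}\log|y|$. The generator of Brownian motion is then
\begin{equation}\label{polar}
(\eps|y|)^{-2}\Big(\tfrac12\partial_\rho^2+\tfrac\eps2\partial_\rho+\tfrac\Lambda2\Delta\Big).
\end{equation}
We will kill at the rate $(\eps|y|)^{-2}V(\theta)$, where $V$ is smooth and $K/2\leq V\leq 2K$.

If we drop the factor $(\eps|y|)^{-2}$ and the first order term, we obtain the \emph{cylinder system}. It is the process in $(\bS\times\R)^N$ with generator $\sum_j\cL_j$, where
\[
\cL_j=\tfrac12\partial^2_{\rho_j}+\tfrac\Lambda2\Delta_j+V(\theta_j)\cR_j .
\]
Here $\cR_jF$ is the mean increment of $F$ when particle $j$ is replaced by a copy of a uniformly chosen other particle. We write $X_t$ for the empirical measure, $m=X(\rho)$, and $\omega=\max_j\rho_j-\min_j\rho_j$.

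The angular paths and the genealogy of the cylinder system will be called its \emph{history}. The history does not depend on the $\rho_j$'s. We will often use the following fact.
\begin{equation}\label{tree}
\parbox{0.82\textwidth}{Given the history, the increments of $\rho$ form a Brownian motion indexed by the genealogical forest.}
\end{equation}

By Lemma \ref{takeover}, the descendants of one initial particle eventually make up the whole population. We call this fixation. Let $p_i(\theta_1,\dots,\theta_N)$ be the probability that this particle is $i$, and let
\[
h=\sum_ip_i\rho_i .
\]
The functions $p_i$ are smooth by elliptic regularity. By \eqref{tree}, $h$ is a martingale, so $\sum_j\cL_jh=0$. Let $J_j$ count the deaths at label $j$, and define
\[
M_t=-\frac1K\sum_j\int_0^t(\rho_j-m)_{u-}\big(dJ_j(u)-V(\theta_j)\,du\big).
\]
Then $\langle h,M\rangle_t=\int_0^tg\,du$, where
\begin{equation}\label{defg}
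g=-\frac1K\sum_j(\rho_j-m)V(\theta_j)\cR_jh .
\end{equation}
We call $g$ the \emph{response}. It is the drift that $h$ acquires, to first order, when particles with large $\rho$ are made to die less often. If $V$ is constant then $h=m$ and $g\geq0$. Our aim is to make $g$ negative on average.

The limits as $N\to\infty$ will have the following form.

\begin{defin}\label{defdiff}
Let $I$ be a finite set of types and $\sH$ a matrix on $I$ with nonnegative off-diagonal entries. Let $a_i(t),b_i(t)$ be positive bounded functions with $a_ib_i>\kappa$. An \emph{$(\sH,a,b)$-diffusion} is a continuous process $((Z_i)_{i\in I},M)$ with the following properties. The $Z_i$'s are finite measures on $\R$, initially multiples of $\delta_0$ and not all zero. The process $M$ is a martingale with $M_0=0$. For $f\in C_b^2(\R)$ the process $Z_i(f)$ has drift $\frac12Z_i(f'')+\sum_jZ_j(f)\sH_{ji}$, and
\[
d\langle Z_i(f),Z_j(\wt f)\rangle=\1_{\{i=j\}}a_i\,z\,Z_i(f\wt f)\,dt,\qquad
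d\langle Z_i(f),M\rangle=Z_i(\rho f)\,dt,
\]
where $z=\sum_ib_iZ_i(1)$. Finally, with $\pi=z^{-1}\sum_ib_iZ_i$ and an absolute constant $C_0$,
\begin{equation}\label{mom}
\E\,\pi_t(\rho^8)\leq105\,t^4,\qquad \E(M_t-M_u)^4\leq C_0\kappa^{-2}t^2(t-u)^2\quad(u\leq t).
\end{equation}
We write $m$ and $\sigma^2$ for the mean and variance of $\pi$, and $x_i=b_iZ_i(1)/z$.
\end{defin}

The logarithm of the total mass has bounded drift and diffusion coefficients, so $z$ stays positive. We do not need uniqueness in law, since our statements will hold for every process satisfying the definition. In all limit arguments, tightness follows from the bounds on drifts and brackets by the Aldous-Rebolledo criterion. The bounds \eqref{mom} give the uniform integrability needed for the convergence of $\E[m_tM_t]$ and $\E\sigma_t^2$.

\section{A diffusion with negative response}\label{sec:neg}

In this section $I=\{1,2,3\}$, $\sH=0$, and each type starts with mass $1/3$.

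\begin{thm}\label{thm:neg}
There exist $\kappa\in(0,1)$ and $\tau_1\geq4$ such that, for arbitrarily small $\delta>0$, one can find coefficients on $[0,\tau_1+\delta]$ with the following properties. The $a_i$'s are piecewise constant, the $b_i$'s are Lipschitz and equal to $1$ at both endpoints, $a_ib_i>\kappa$, and every $(0,a,b)$-diffusion satisfies
\[
\E[m_{\tau_1+\delta}M_{\tau_1+\delta}]\leq-2 .
\]
\end{thm}

The construction has two phases. In the first one, types 1 and 2 are resampled in turn, so that each of them stays concentrated around its own mean. The second one is a short contest that type 1 wins if its mass is small.

Let $\tau_1=4k$, where $k$ is a large integer, and let $\eta>0$ be small. Let $\nu^0_1$ and $\nu_2^0$ be the indicators of $[1,2]+4\Z$ and $[3,4]+4\Z$ in $(0,\tau_1]$, and let $\nu_3^0=0$. Put $a_i=\max(\nu^0_i,\eta)$. Let $b=(1,1,1)$ at time $0$, $b=(1,\eta,\eta)$ when $\nu_1^0=1$, and $b=(\eta,1,\eta)$ when $\nu_2^0=1$. Interpolate $b$ linearly in between, and set $\kappa=\eta^2/2$.

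Write $y_i=Z_i(1)$, and let $\mu_i$ and $\sigma_i^2$ be the mean and variance of $Z_i/y_i$. Let $\vartheta$ be the first time when some $y_i$ leaves $(\eta^{1/20},\eta^{-1/20})$. Put
\[
\xi=\log(y_1/y_3),\qquad f(\xi)=1-\exp(-e^{-\xi-k/2}).
\]
Let $f(t,\xi)=\E f(\xi+\sqrt v\,\mathcal N-v/2)$, where $v=\int_t^{\tau_1}\nu_1^0$ and $\mathcal N$ is standard normal. Define
\[
F_t=\mu_2+f(t,\xi)(\mu_1-\mu_2).
\]

\begin{lemma}\label{phase1}
If $k$ is large enough then $\E[F_{\tau_1\wedge\vartheta}M_{\tau_1\wedge\vartheta}]\leq-4$ for all small $\eta$.
\end{lemma}

\begin{proof}
All processes are stopped at $\vartheta$. The symbols $O$ and $o$ refer to $\eta\to0$ with $k$ fixed, and $c,C$ are absolute constants. Before $\vartheta$,
\[
\nu_i:=a_iz/y_i=\nu_i^0+O(\eta^{0.9}),\qquad \nu_i\geq\eta^{1.1}.
\]
The process $\log y_i$ has drift $-\nu_i/2$ and bracket rate $\nu_i$. Hence $\P(\vartheta\leq\tau_1)=O(\eta^{10})$.

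By It\^o's formula, $Z_i/y_i$ is a neutral Fleming-Viot superprocess with resampling rate $\nu_i$. The martingale parts of these three processes are orthogonal to each other and to the masses. In particular, $\mu_i$ is a martingale with bracket rate $\nu_i\sigma_i^2$, the drift of $\sigma_i^2$ is $1-\nu_i\sigma_i^2$, and the expected moments of $Z_i/y_i$ are bounded uniformly in $\eta$. It follows that $\E\sigma_1^2$ and $\E\sigma_2^2$ are at most $C$ for small $\eta$. Moreover,
\[
d\langle\log y_i,M\rangle=\mu_i\,dt,\qquad d\langle\mu_i,M\rangle=\sigma_i^2\,dt .
\]
Writing $P_t=\partial_\xi f(t,\xi_t)$, we obtain
\begin{equation}\label{FM}
\frac{d\langle F,M\rangle}{dt}=f\sigma_1^2+(1-f)\sigma_2^2+P_t(\mu_1-\mu_2)(\mu_1-\mu_3).
\end{equation}

We have $|P_t|\leq1$ and $P_0\leq-c/\sqrt k$, and the drift of $P$ is $o(1)$. The process $(\mu_1-\mu_2)(\mu_1-\mu_3)+\sigma_1^2-t$ is a martingale that starts at $0$ and is orthogonal to $P$. Therefore the expectation of \eqref{FM} is at most $C-ct/\sqrt k+o(1)$, and
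\[
\E\langle F,M\rangle_{\tau_1}\leq Ck-ck^{3/2}+o(1).
\]
Fix $k$ so that $Ck-ck^{3/2}\leq-5$.

The drift of $F$ is $e_t(\mu_1-\mu_2)$, where $e_t=O(\eta^{0.9})$ is determined by the masses. It remains to show that $\E[e_t(\mu_1-\mu_2)M_t]=o(1)$, uniformly in $t$. Let
\[
\wt M=\sum_i\int(a_iz)^{-1}dZ_i(\rho).
\]
Then $M-\wt M$ is orthogonal to all $Z_i(1)$ and $Z_i(\rho)$, and $\E\wt M_t^2=O(\eta^{-1.1})$. Up to time $\vartheta$ the masses solve a nondegenerate equation with Lipschitz coefficients, so $e_t$ is a constant plus a stochastic integral with respect to them. Since $\mu_1-\mu_2$ is orthogonal to the masses, $e_t(\mu_1-\mu_2)$ is a stochastic integral with respect to the $Z_i(1)$'s and $Z_i(\rho)$'s. Thus we may replace $M$ by $\wt M$, and the expectation is $O(\eta^{0.9-0.55})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:neg}]
By \eqref{mom} and H\"older's inequality, the event $\{\vartheta\leq\tau_1\}$ contributes $O(\eta^4)$ to the expectations in the lemma and in the theorem. Fix $\eta$ so that the lemma holds and these two contributions add up to at most $1$ in absolute value.

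We describe the contest on an auxiliary time interval $[0,4]$. Let $\mathbf e_i$ be the coordinate vectors and let $G$ be large. Consider the following degenerate coefficients.
\[
\begin{array}{c|cccc}
 &(0,1)&(1,2)&(2,3)&(3,4)\\ \hline
a&2e^{k/2}\mathbf e_3&G\mathbf e_2&G\mathbf e_1&G\mathbf e_3\\
b&\mathbf e_1&\mathbf e_3&\mathbf e_2&\mathbf e_1+\mathbf e_2
\end{array}
\]
In each step one mass is a Feller diffusion and the other two are constant. Recall that a Feller diffusion with bracket rate $\gamma y$, started at $y_0$, vanishes at time $1$ with probability $e^{-2y_0/\gamma}$. So type 3 survives the first step with probability $f(\xi)$.

The following statements hold with probability tending to $1$ as $G\to\infty$. If type 3 survives the first step then type 2 dies in the second, nothing happens in the third, and type 3 dies in the fourth. Otherwise nothing happens in the second step, and type 1 dies in the third. In both cases a single type $i$ is left, and $a_iz=0$ throughout for this type.

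Approximate the table, boundedly and a.e., by positive coefficients $a^{(l)},b^{(l)}$. We take $a^{(l)}$ piecewise constant, and $b^{(l)}$ Lipschitz with initial value $b(\tau_1)$ and final value $(1,1,1)$. Map $[0,4]$ linearly onto $[\tau_1,\tau_1+\delta_l]$ and multiply $a^{(l)}$ by $4/\delta_l$. Here $\delta_l\to0$ so fast that $a_ib_i>\kappa$.

In the auxiliary time, $Z_i(1)$ and $Z_i(\rho)$ are local martingales and the suprema of $Z_i(\rho^2)$ are tight. Take any limit point as $l\to\infty$, jointly with the state at time $\tau_1$. In the limit the masses evolve according to the table. The process $Z_i(\rho)$ is constant while $a_iz=0$, and it vanishes when $Z_i(1)$ does.

Hence, on $\{\vartheta>\tau_1\}$ and given the state at time $\tau_1$, the final value of $m$ is asymptotically $\mu_1$ with probability $f(\xi)$ and $\mu_2$ otherwise, as $l\to\infty$ and then $G\to\infty$. This law has mean $F_{\tau_1}$. Also $M_{\tau_1+\delta_l}-M_{\tau_1}\to0$ in $L^4$. By Lemma \ref{phase1} and uniform integrability, the expectation in the theorem is at most $-3+o(1)$.
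\end{proof}

From now on $\kappa$ and $\tau_1$ are fixed. Put
\[
s=\tau_1+2\delta,\qquad\tau=\tau_1+4\delta .
\]
We extend the coefficients to $[0,\tau]$ by setting $b_i=1$ after time $s-\delta$, $a_i=\Theta$ on $(s-\delta,s]$, and $a_i=1$ on $(s,\tau]$. The number $\Theta\geq1$ will be chosen later. On $(s-\delta,s]$ the measure $\pi$ is a neutral Fleming-Viot superprocess with resampling rate $\Theta$. So
\begin{equation}\label{ats}
\E[m_sM_s]\leq-2+\tau\delta,\qquad \E\sigma_s^2\leq\tau e^{-\Theta\delta}+1/\Theta .
\end{equation}
On $[s,\tau]$ the process $z$ is a driftless geometric Brownian motion with volatility $1$.

\section{Reversible networks}\label{sec:net}

\begin{defin}
A \emph{network} is a triple $(\sH,a,b)$ with constant coefficients and the following properties. The set $I$ is a finite connected subset of $\Z^2$. For $i\neq j$ we have $\sH_{ij}>0$ if and only if $|i-j|=1$. There are $s_i>0$ with $s_i^2\sH_{ij}=s_j^2\sH_{ji}$. We write
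\[
\beta_i=(\sH b)_i/b_i,\qquad\gamma_i=a_ib_i>\kappa .
\]
\end{defin}

The next result says that a network can imitate the diffusion of Section \ref{sec:neg} and then start over.

\begin{thm}\label{thm:net}
Fix the coefficients on $[0,\tau]$ from Section \ref{sec:neg}. There is a sequence of networks, indexed by $n$, each with a distinguished type $o$, such that $\max_i(\beta_i+1)/\gamma_i$ is bounded uniformly in $n$ and $\Theta$, and the following hold for any corresponding diffusions as $n\to\infty$.

(i) With probability tending to $1$ there is $t\in(0,\tau+\delta/2)$ with $x_o(t)>1-4/n$.

(ii) Suppose that $x_o(0)\geq1-4/n$ and $z_0=1$. Then in (i) one can take $t>\tau-\delta/2$. Moreover, $(\pi,z,M)$ is tight on $[0,\tau-\delta/2]$, and every limit point comes from a three-type diffusion as in Section \ref{sec:neg}.
\end{thm}

We begin with the construction. Let $o=(0,0)$, $F=(1,0)$, $E=(2,0)$ and $Q=(3,0)$. Join $o$ to $Q$ by three lattice paths, called lanes. The corners of the first are $(0,n),(3,n)$, and those of the second are $(0,-n),(3,-n)$. The third has corners $(-2,0),(-2,n+2),(5,n+2),(5,0)$. Let $J$ be the union of the lanes, including $o$ and $Q$, and let $I=J\cup\{E,F\}$.

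Lane $\lambda$ has $n_\lambda\sim2n$ edges. If $i$ is its $j$-th vertex, put $t_i=\tau j/n_\lambda$, so that $t_o=0$ and $t_Q=\tau$. The off-diagonal entries of $\sH$, which we call rates, are as follows.
\begin{itemize}
\item The rate from $o$ into each lane is $n$. All other forward rates on lane $\lambda$ are $n_\lambda/\tau$.
\item The backward rates on the lanes lie in $(0,1]$. They are chosen so that the product of the forward rates divided by the product of the backward rates is the same for all three lanes.
\item The rates $Q\to E$, $E\to F$ and $F\to o$ are $\sqrt n$. The rate $F\to E$ is $1$, and the rate $o\to F$ is $1/n$.
\item The rate $E\to Q$ is the (very large) number that makes the rates reversible.
\end{itemize}
The rows of $\sH$ sum to $0$ on $J$, to $3\Gamma/2$ at $E$, and to $\Gamma$ at $F$. Inside lane $\lambda$ let $a_i=a_\lambda(t_i)$ and $b_i=b_\lambda(t_i)$. Let $a=b=1$ at $o$ and $Q$, and let $a=\Gamma$, $b=1$ at $E$ and $F$. The number $\Gamma\geq2$ will be chosen after $n$.

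Since the $b_\lambda$'s are positive and Lipschitz, $|\beta_i|$ is bounded on $J$, uniformly in $n$ and $\Theta$. This gives the bound on $(\beta_i+1)/\gamma_i$.

By It\^o's formula, the frequencies $x_i$ form a diffusion with mutation rates $\sH_{ij}b_j/b_i$, selection drift $x_i(v_i-\sum_kx_kv_k)$, where $v_i=\beta_i-\gamma_i$, and covariance
\[
\sum_k\gamma_kx_k(\1_{\{i=k\}}-x_i)(\1_{\{j=k\}}-x_j).
\]
Note that $v_E=\Gamma/2$ and $v_F=0$. So the generator has the form $\cA_n+\Gamma\cA$, where $\cA_n$ and $\cA$ have polynomial coefficients that do not depend on $\Gamma$.

Write $x_J=1-x_E-x_F$. In this section $C$ does not depend on $n$ or $\Gamma$, and $C_n$ does not depend on $\Gamma$. The symbol $o_\Gamma(1)$ denotes a quantity that tends to $0$ as $\Gamma\to\infty$ with $n$ fixed, uniformly over initial states.

\begin{lemma}\label{fast}
Let $y=\sum_{i\in J}c_ix_i$ with $c_i\geq0$. Then
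\[
\cA\big(y(1-x_E)\big)\leq0,\qquad \cA\big(x_J(1-x_E)^3\big)\geq0,\qquad \cA e^{x_F}\geq0 .
\]
Moreover,
\begin{equation}\label{mixed}
\E\int_0^{3\tau}\big(x_J(1-x_J)+x_Ex_F\big)\,dt=o_\Gamma(1).
\end{equation}
\end{lemma}

\begin{proof}
Under $\cA$ the drifts of $x_E$, $x_F$ and $y$ are $x_E(1-x_E)/2$, $-x_Ex_F/2$ and $-x_Ey/2$. The covariances that we need are
\begin{gather*}
[x_E,x_E]\geq x_E(1-x_E)^2,\qquad[x_F,x_F]\geq x_Ex_F,\\
[y,x_E]=-yx_Ex_J,\qquad[x_J,x_J]=x_J^2(1-x_J).
\end{gather*}
They give $\cA(y(1-x_E))=-yx_Ex_F$, $\cA e^{x_F}\geq0$, and
\[
\cA\big(x_J(1-x_E)^3\big)\geq\big(-\tfrac12-\tfrac32+3\big)x_Jx_E(1-x_E)^3 .
\]
They also give $\cA(2x_E+x_J^2)=x_E(1-x_E)+x_Fx_J^2$. The expected integral of this function over $[0,3\tau]$ is therefore at most $C_n/\Gamma$. It dominates both $x_Ex_F$ and $x_J^2(1-x_J)$, and \eqref{mixed} follows.
\end{proof}

Let $S'$ be the first time when $x_J\leq n^{-2}$, and let $S''$ be the first later time when $x_J\geq1-1/n$.

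\begin{lemma}\label{reset}
If $\Gamma=\Gamma_n$ grows fast enough then, with probability tending to $1$, we have $S''<\tau+\delta/2$ and $x_o(S'')\geq1-3/n$.
\end{lemma}

\begin{proof}
We truncate all times at $3\tau$. Let $\Phi=(1-x_E)\sum_{i\in J}n^{\tau-t_i}x_i$. The form of the rates shows that $\cA_n\Phi\leq-(\log n-C)\Phi$ on $\{x_J=1\}$. Hence the same bound holds everywhere with an additional term $C_n(1-x_J)$. By \eqref{mixed}, $\E\int_0^{S'}(1-x_J)\,dt=o_\Gamma(1)$. Since $\cA\Phi\leq0$ and $x_J^2\leq\Phi\leq n^\tau$, Dynkin's formula gives
\[
\E\int_0^{S'}e^{(\log n-C-1)t}\,dt\leq n^\tau+o_\Gamma(1).
\]
Thus $\P(S'>\tau+\delta/4)\to0$.

By \eqref{mixed} again, the distance from $x$ to the set of the two pure states $\{x_E=1\}$ and $\{x_F=1\}$, integrated over $[S',S'']$, has mean $o_\Gamma(1)$. So on this interval it is enough to evaluate $\cA_n$ at these two states.

Let $\Psi=e^{x_F}+4x_J(1-x_E)^3$. Then $\cA\Psi\geq0$, and the values of $\cA_n\Psi$ at the two states are $\sqrt n$ and $4\sqrt n-e(\sqrt n+1)$. For large $n$ we get $\E(S''-S')\leq7/\sqrt n+o_\Gamma(1)$.

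Finally, let $\Phi'=(x_J-x_o)(1-x_E)$. Then $\cA\Phi'\leq0$, and $\cA_n\Phi'$ vanishes at both states. Hence $\E[\Phi'(S'');S'<3\tau]\leq n^{-2}+o_\Gamma(1)$. Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:net}]
Part (i) follows from Lemma \ref{reset}. For (ii), stop the process at time $\tau-\delta/2$, or earlier if $x_J\leq1/2$ or $z\notin[1/r,r]$. Here $r$ is a large fixed number.

The masses on $J$ solve the forward equation of the Markov chain with the given rates, killed on leaving $J$, up to a martingale and an influx from $E$ and $F$. By \eqref{mixed}, the total influx has mean $o_\Gamma(1)$, and we may assume that this is $o(1/n)$. Therefore the means of masses and fluxes are controlled by the corresponding quantities for the chain. By the maximal inequality, so are the suprema of masses.

The chain started at $o$ enters each lane with probability $1/3+o(1)$. Its clock $t_i$ differs from $t$ by an amount whose supremum has second moment $O(1/n)$. In particular, it reaches $Q$ before time $\tau-\delta/2$ with probability $O(1/n)$. The initial mass outside $o$ is also $O(1/n)$. Consequently $\E\int x_Q\,dt=O(1/n)$, and the total flux into $Q$ tends to $0$. For each $\eta>0$, the mass of the types with $|t_i-t|>\eta$ tends to $0$ in probability, uniformly in $t$.

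Let $\Xi=1-x_J(1-x_E)^3$, so that $\Xi\geq1-x_J$. We have $\cA\Xi\leq0$. The mutations $E\to Q$, $E\to F$ and $F\to o$ decrease $\Xi$, so
\[
\cA_n\Xi\leq4\sqrt n\,x_Q+1/n+C\,\Xi .
\]
It follows that $\sup_t\Xi\to0$ in probability.

For each lane, add the measures $Z_i$ over its inner vertices, and add $Z_o/3$. The flux out of $o$ cancels in these three sums. By the above estimates, they are tight, and their drifts and brackets converge to those of the three-type diffusion. The total mass of that diffusion stays in $(0,\infty)$, so letting $r\to\infty$ removes the stopping. In particular, $\P(S'>\tau-\delta/2)\to1$.
\end{proof}

\section{Networks as limits of particle systems}\label{sec:wells}

Fix a network. Constants in this section may depend on it. We consider the cylinder system with
\[
V=K-(1-1/N)U,\qquad\text{and we write}\qquad H=\tfrac\Lambda2\Delta+U .
\]
Let $B$ be an independent Brownian motion, and define
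\begin{gather*}
z^N_t=\exp\Big(\int_0^tX_u(U)\,du+\sqrt\kappa B_t-\kappa t/2\Big),\qquad Z^N=z^NX,\\
M^N=M+\kappa^{-1/2}\int m\,dB .
\end{gather*}

\begin{thm}\label{thm:wells}
There are $\eps_N>0$ such that, for large $N$ and $\eps\leq\eps_N$, one can find smooth functions $U$ and $u_i$, $i\in I$, on $\bS$ with $\|U\|_{C^2}\leq C\Lambda$, $0\leq u_i\leq C$ and $\psi:=\sum_ib_iu_i>0$, for which the following hold as $N\to\infty$, uniformly in $\eps$ and in the initial configuration.

(i) For some $c_0\in(0,1/2)$, the first time when $X(\psi)\geq c_0$ tends to $0$ in probability.

(ii) Suppose that $X_0(\psi)\geq c_0$ and all $\rho_j(0)=0$. Then the measures $f\mapsto Z^N(u_i(\theta)f(\rho))$, together with $M^N$, are tight, and every limit point is an $(\sH,a,b)$-diffusion. Moreover, $z^N-Z^N(\psi)\to0$ in probability, uniformly on compact subsets of $(0,\infty)$.

(iii) Let $\lambda_0=\max\{512/(\kappa\delta),\,128\max_i(\beta_i+1)/\gamma_i\}$. For any set $A$ of initial particles,
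\[
\P\Big(A\text{ has descendants at time }\delta,\ \inf_{t\leq\delta}z^N_t>\tfrac12\Big)\leq\lambda_0X_0(\psi\1_A)+o(1).
\]
\end{thm}

Each type will be represented by a potential well, and mutations by tunneling between wells. Let $K_0$ be the modified Bessel function, so that $K_0(\sqrt2|x|)/\pi$ is the kernel of $(1-\Delta/2)^{-1}$ in $\R^2$.

\begin{lemma}\label{well}
For each $i$ there is a smooth positive radial function $\varphi_i$ on $\R^2$, equal to $C_iK_0(\sqrt2|x|)$ outside a disc, such that
\[
\int\varphi_i^2=1,\qquad\int\varphi_i=b_is_i,\qquad\int\varphi_i^3=\frac{a_i}{\kappa s_i}.
\]
\end{lemma}

\begin{proof}
On the convex set of smooth positive radial rapidly decreasing functions, the ratio $\int\varphi\int\varphi^3/(\int\varphi^2)^2$ takes every value in $(1,\infty)$. In particular it takes the value $\gamma_i/\kappa$. Multiplication by a constant and dilation preserve the ratio, and they allow us to match all three integrals. Far from the origin, change the function smoothly to a small multiple of $K_0(\sqrt2|x|)$. The functions $1,\varphi,\varphi^2$ are linearly independent on some fixed disc. By the inverse function theorem, a small radial perturbation in that disc restores the integrals.
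\end{proof}

Let $W_i=1-\Delta\varphi_i/(2\varphi_i)$ and $H_i=\frac12\Delta-1+W_i$. Then $W_i$ has compact support and $H_i\varphi_i=0$. The essential spectrum of $H_i$ is $(-\infty,-1]$ and $\varphi_i>0$. Hence $0$ is the top of the spectrum, and it is a simple isolated eigenvalue. Letting $|x|\to\infty$ in $\varphi_i=(1-\Delta/2)^{-1}(W_i\varphi_i)$, we see that for every unit vector $\mathbf e$,
\begin{equation}\label{far}
\int W_i(x)\varphi_i(x)e^{\sqrt2\,\mathbf e\cdot x}\,dx=\pi C_i .
\end{equation}

Define $L\asymp\log N$ by $\Lambda K_0(\sqrt2L)=1$. For neighbors $i,j\in I$ define $\ell_{ij}$ by
\[
\pi C_iC_je^{-\sqrt2\,\ell_{ij}}=\sqrt{\sH_{ij}\sH_{ji}} .
\]
Place a well of type $i$ at the point $Li+d_i\in\R^2$, where $d_i$ does not depend on $N$. We choose the first coordinates of the $d_i$'s along the rows of $I$, and the second coordinates along the columns, so that neighboring wells are at distance $L+\ell_{ij}+o(1)$. All other distances are at least $\sqrt2L-C$.

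Take a maximal $C'L$-separated subset of $\bS$, where $C'$ is ten times the diameter of $I$. Around each of its points place a copy of this pattern of wells, using normal coordinates. For a well $w$ of type $i$, let $\varphi_w$ and $W_w$ be the functions $\varphi_i$ and $W_i$ centered at $w$. Functions moved to $\bS$ in this way are cut off smoothly at distance $L^2$. Choose $\varrho_i\in C_c^\infty(\R^2)$ with $\int\varrho_i\varphi_i^2=\sH_{ii}$, and set
\[
U=\Lambda\Big(-1+\sum_wW_w\Big)+\sum_w\varrho_w,\qquad u_i=s_i\sum_{w\text{ of type }i}\varphi_w .
\]
Every point of $\bS$ is within distance $CL$ of a well, so $\psi\geq\Lambda^{-C}$. The errors caused by the cutoff are $O(e^{-L^2})$. So are those caused by curvature, if $\eps_N$ is small enough. Both are negligible compared with $\psi$, even after multiplication by a power of $\Lambda$, and we will not mention them again.

A \emph{local sum} is a function $F=\sum_wF_w$, where $F_w$ is a copy, centered at $w$, of a fixed smooth function $F_i$ with bounded gradient and $|F_i|\leq C\varphi_i$. Here $i$ is the type of $w$. We define
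\[
\overline F=\sum_w\Big(\int F_w\varphi_w\Big)\varphi_w,\qquad\text{and}\qquad\overline 1=\sum_w\Big(\int\varphi_w\Big)\varphi_w=\psi .
\]

\begin{lemma}\label{proj}
Up to errors bounded by $o(1)\psi$, the functions $Hu_i$ and $u_iu_j$ are local sums, and
\[
\overline{Hu_i}=\sum_j\sH_{ji}u_j,\qquad\kappa\,\overline{u_iu_j}=\1_{\{i=j\}}a_iu_i .
\]
In particular, $|Hu_i|\leq C\psi$.
\end{lemma}

\begin{proof}
At every point all but one of the $\varphi_w$'s add up to $o(1)$. This and Lemma \ref{well} give the claim about $u_iu_j$. Next,
\[
H\varphi_w=\Lambda\sum_{w'\neq w}W_{w'}\varphi_w+\sum_{w'}\varrho_{w'}\varphi_w .
\]
This function is supported near the wells, where $\psi\geq c$. Near a well of type $i$, the function $Hu_i$ converges uniformly to $s_i\varrho_i\varphi_i$, which contributes $\sH_{ii}u_i$. Near a well of a neighboring type $j$ it converges to $s_iC_ie^{-\sqrt2\ell_{ij}}W_j(x)e^{\sqrt2\,(i-j)\cdot x}$. By \eqref{far}, this contributes $\sqrt{\sH_{ij}\sH_{ji}}\,(s_i/s_j)u_j=\sH_{ji}u_j$. Near all other wells it converges to $0$.
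\end{proof}

Let $F,\wt F$ be smooth bounded functions of $(\theta,\rho)$ with bounded derivatives. Branching gives $X(F)$ the drift
\[
\frac1{N-1}\sum_jV(\theta_j)\big(X(F)-F(\theta_j,\rho_j)\big)=X(UF)-X(U)X(F).
\]
Hence $Z^N(F)$ has drift exactly $Z^N(HF+\frac12\partial_\rho^2F)$. Since $V/K\to1$ and $\Lambda/N\to0$, the bracket rate of $X(F)$ and $X(\wt F)$ is $\kappa$ times their covariance under $X$, up to $o(1)$. Adding the contribution of $B$, and treating $M$ in the same way, we obtain
\begin{equation}\label{brackets}
\begin{aligned}
\frac{d}{dt}\langle Z^N(F),Z^N(\wt F)\rangle&=\kappa z^NZ^N(F\wt F)+o(1)(z^N)^2,\\
\frac d{dt}\langle Z^N(F),M^N\rangle&=Z^N(\rho F)+o(1)Z^N(|\rho|).
\end{aligned}
\end{equation}

\begin{lemma}\label{average}
The supremum of $z^N$ over a bounded time interval is tight. If $F$ is $1$ or a local sum, and $f\in C_b^2(\R)$, then $Z^N((F-\overline F)f)\to0$ in probability, uniformly on compact subsets of $(0,\infty)$.
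\end{lemma}

\begin{proof}
By the spectral gap and the boundedness of $e^{H_i}$ from $L^2$ to $L^\infty$, we have $e^{tH_i}F_i\to(\int F_i\varphi_i)\varphi_i$ uniformly as $t\to\infty$. The same holds for $F_i=1$, because
\[
e^{tH_i}1=e^{-t}+\int_0^te^{u-t}e^{uH_i}W_i\,du .
\]
For fixed $t_0$, the probability that a particle visits two wells in time $t_0/\Lambda$ tends to $0$. So, by the Feynman-Kac formula, for each $\eta>0$ there is $t_0$ such that $\|e^{t_0H/\Lambda}(F-\overline F)\|_\infty\leq\eta$ for large $N$. Similarly $\|e^{tH/\Lambda}1\|_\infty\leq C$ for $t\leq t_0$ and large $N$, where $C$ does not depend on $t_0$.

Stop when $z^N$ reaches a level $r$, and suppose that $|f|\leq1$. The mild form of the equation for $Z^N$ on $[t-t_0/\Lambda,t]$ shows that $Z^N_t((F-\overline F)f)$ is the sum of a term bounded by $\eta r$ and a martingale increment. By \eqref{brackets} and Burkholder's inequality, the increment has fourth moment $O(\Lambda^{-2})$. Hence the increments are small simultaneously at all points of a grid with mesh $\Lambda^{-3/2}$. The drift of our process is $O(\Lambda)$, so its oscillations between grid points also tend to $0$. This proves the second claim up to the stopping time.

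Taking $F=1$, and arguing in the same way on $[0,t_0/\Lambda]$, we get $z^N\leq C+Z^N(\psi)+2\eta r$ up to the stopping time, with probability tending to $1$. Since $e^{-Ct}Z^N_t(\psi)$ is a supermartingale, the probability of stopping in a bounded time interval is at most $C/r+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wells}]
(i) Let $\phi=(L^{-2}-\Delta/2)^{-1}\psi$. There is a well within distance $CL$ of each point, so $c\leq\phi\leq CL^2$. Since $|U+\Lambda|\leq C\Lambda\psi$, the drift of $X(\phi)$ is at least $\Lambda(cL^{-2}-CL^2X(\psi))$. Thus $X(\psi)$ reaches $L^{-5}$ in mean time $O(L^4/\Lambda)$.

While $X(\psi)\geq L^{-5}/2$, the process $\log X(\psi)$ has bracket rate $O(L^{10})$ and drift at least $\Lambda(1-CX(\psi))-CL^{10}$. If $c_0$ is small then $X(\psi)$ goes from $L^{-5}$ to $c_0$ within time $L/\Lambda$, with probability tending to $1$.

(ii) The drift of $Z^N(u_if)$ is bounded by $Cz^N$, its bracket rate is bounded by $C(z^N)^2$, and its jumps tend to $0$. This gives tightness with continuous limits. Lemmas \ref{proj} and \ref{average} and formulas \eqref{brackets} identify the drifts and brackets of a limit point.

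By \eqref{tree}, given the history each $\rho_j(t)$ is centered normal with variance $t$. The bracket rate of $M^N$ is at most $5X(\rho^2)/\kappa$, and the expected sum of the fourth powers of its jumps is $O(NK^{-3})$. These facts yield the tightness of $M^N$ and, in the limit, \eqref{mom}.

Part (iii) is proved in the Appendix.
\end{proof}

\section{Soft killing and inward drift}\label{sec:soft}

Consider now the Fleming-Viot type process in $\R^3\setminus\{0\}$ with killing rate $(\eps|y|)^{-2}V(\theta)$. We call it the \emph{soft system}, and we run it with the common clock $\int N^{-1}\sum_j(\eps|y_j|)^{-2}dt$. By \eqref{polar}, its generator is
\begin{equation}\label{true}
\sum_jc_j\big(\cL_j+\tfrac\eps2\partial_{\rho_j}\big),\qquad c_j=\frac{Ne^{-2\eps\rho_j}}{\sum_ke^{-2\eps\rho_k}} .
\end{equation}
Let $R=\max_j|y_j|$.

\begin{thm}\label{thm:soft}
For every sufficiently large $N$ one can choose $\eps$ and $V$ so that $\E\log R_t\to-\infty$ along a sequence $t\to\infty$, uniformly over compact sets of initial configurations.
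\end{thm}

The three lemmas below concern the cylinder system. We choose $\delta$ first, then $\Theta$, then the index $n$ of the network in Theorem \ref{thm:net}, then $N$, and finally $\eps$. In the next two lemmas, $c$ and $C$ depend only on $\kappa$ and $\tau_1$.

Call a configuration \emph{fresh} if $X(b_ou_o)\geq1-4/n$ and $X(\psi-b_ou_o)\leq4/n$. Let $S$ be the first time in $[\tau-\delta,3\tau]$ when the configuration is fresh, and $S=3\tau$ if there is no such time. Note that $S$ is determined by the history.

\begin{lemma}\label{cycle}
For arbitrarily small $\delta$ one can choose $\Theta$ and $n$ so that the following hold for large $N$ and all $\eps\leq\eps_N$.

(i) The configuration at time $S$ is fresh with probability at least $1-\delta$.

(ii) If the initial configuration is fresh then, with probability at least $1-\delta$, we have $S\leq\tau+\delta$ and all particles at time $S$ have the same ancestor at time $s-\delta$.

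(iii) If the initial configuration is fresh and all $\rho_j(0)=0$, then $\E[h_SM_S]\leq-1$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:wells} (ii), $X(b_iu_i)$ approximates $x_i$ at positive times. Part (i) follows from the Markov property at time $\tau-\delta$, Theorem \ref{thm:wells} (i), (ii), and Theorem \ref{thm:net} (i).

Start from a fresh configuration. We may assume that all $\rho_j(0)=0$. Give the particles weights proportional to $\psi(\theta_j)$ with sum $1$, and let $\wt m$ and $\wt\sigma^2$ be the weighted mean and variance of $\rho$ at time $s$. Let $N\to\infty$ and then $n\to\infty$. By Theorems \ref{thm:wells} (ii) and \ref{thm:net} (ii), $\P(S\leq\tau+\delta)\to1$ and $X_s(\psi)\to1$. In addition, $\E[\wt mM_s]$ and $\E\wt\sigma^2$ asymptotically satisfy \eqref{ats}. Here we could replace $M^N$ by $M$ because $B$ is independent of the particles. Finally, if $\delta$ is small then $z^N$ stays above $z^N_s/2$ on $[s,s+\delta]$ with asymptotic probability at least $1-\delta/4$.

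Divide the particles at time $s$ into families according to their ancestors at time $s-\delta$. Let $w_1\geq w_2\geq\dots$ be the weights of the families. By \eqref{tree},
\[
\E(1-w_1)\leq\E\Big(1-\sum_lw_l^2\Big)\leq\E\wt\sigma^2/\delta .
\]
The constant $\lambda_0$ of Theorem \ref{thm:wells} (iii) is bounded uniformly in $\Theta$ and $n$. Choose $\Theta$ so that the last bound is asymptotically less than $\delta/(4\lambda_0)$. Apply Theorem \ref{thm:wells} (iii) at time $s$ to the particles outside the first family. With asymptotic probability at least $1-\delta/2$ they have no descendants at time $s+\delta=\tau-\delta$. This proves (ii).

The difference $h_S-\wt m$ is an average of the differences $\rho_i(S)-\rho_j(s)$, with weights determined by the history. By the above, outside a set of pairs of expected weight $C\delta$ the two particles are at distance at most $5\delta$ in the genealogical tree. So \eqref{tree} gives $\E(h_S-\wt m)^2\leq C\delta$. It also gives $\E(M_S-M_s)^2\leq C\,\E(S-s)\leq C\delta$. All four variables are bounded in $L^2$ by $C$. Hence $\E[h_SM_S]\leq-2+C\sqrt\delta$.
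\end{proof}

\begin{lemma}\label{response}
If $\delta$ in Lemma \ref{cycle} is small enough then, from every initial configuration, the time of fixation $\vartheta$ satisfies $\P(\vartheta>t)\leq Ce^{-ct}$, and
\[
\E\omega_t^2\leq C\log N+Ce^{-ct}\omega_0^2,\qquad
\E\int_0^tg\,du\leq-\frac t{4\tau}+C_N(1+\omega_0^2).
\]
The constants do not depend on $\eps$.
\end{lemma}

\begin{proof}
Iterate $S$ to obtain times $0=S_0<S_1<\dots$. Let $\mathfrak a(t)$ be the age at time $t$ of the most recent common ancestor of all particles, with $\mathfrak a(t)=t$ if there is none. Given the history up to $S_k$, with probability at least $1-2\delta$ the particles at time $S_{k+2}$ have a common ancestor of age at most $4\delta$. Therefore $\vartheta$, $\mathfrak a(t)$ and $\mathfrak a(S_k)$ have uniformly exponential tails, and $\E\,\mathfrak a(S_k)\leq C\sqrt\delta$ for $k\geq2$. The bound on $\omega_t$ follows from \eqref{tree} and the standard bound for the maximum of $N$ normal variables.

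On $[S_k,S_{k+1}]$ write $\rho_j=\rho_j'+\rho_j''$, where $\rho'_j$ is the coordinate of the ancestor at time $S_k$. The increments of $h$ and $M$ over this interval are linear in $\rho$, so they split accordingly. Given the whole history, the difference of any two coordinates at time $S_k$ has second moment at most $2\mathfrak a(S_k)+\omega_0^2\1_{\{\vartheta>S_k\}}$. Thus, for $k\geq2$, the increments coming from $\rho'$ have second moments at most $C(\sqrt\delta+\omega_0^2e^{-ck})$.

Given the history up to $S_k$, the increments coming from $\rho''$ have second moments at most $C$. Their product has mean at most $-1$ if the configuration at time $S_k$ is fresh. By the Cauchy-Schwarz inequality,
\[
\E\Big[\1_{\{S_k<t\}}\int_{S_k}^{S_{k+1}}g\,du\Big]\leq-\P(S_k<t)+C\delta^{1/4}+C(1+\omega_0^2)e^{-ck}.
\]
The indicator vanishes for $k>2t/\tau$, and $\sum_k\P(S_k<t)\geq t/(3\tau)$. Sum over $k\leq2t/\tau$ and take $\delta$ small. The part of the last integral beyond time $t$ is estimated using $|g|\leq C_N\omega^2$.
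\end{proof}

We now fix $\delta$, $\Theta$ and $n$. In the soft system a particle with large $\rho$ not only dies less often but also moves more slowly. The next lemma shows that the second effect is negligible.

\begin{lemma}\label{deriv}
Uniformly in $\eps$, we have $|\nabla p_i|\leq C_N$ and $\sum_{i,j}|\Delta_jp_i|\leq C\Lambda\sqrt N$.
\end{lemma}

\begin{proof}
Let $O_u$ be the rotation of $\bS$ about a coordinate axis that moves the equator at unit speed. The Laplacian is the sum of $\partial_u^2$ over the three axes. Replacing $\theta_j$ by $O_u\theta_j$ has the same effect on the genealogy as killing particle $j$ and its descendants at the rate $V\circ O_u$. Let $\mathsf L_u(t)$ be the likelihood ratio of this change of rates up to time $t$. Then $p_i$ at the rotated configuration is
\[
\E[\mathsf L_u(\vartheta);\ \text{the family of }i\text{ fixes}].
\]
We may differentiate under the expectation near $u=0$. Indeed, $\E\,\mathsf L_u(t)^4\leq e^{C_Nu^2t}$, the moments of the derivatives of $\log\mathsf L_u(t)$ grow polynomially in $t$, and $\vartheta$ has an exponential tail.

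Let $V',V''=O(\Lambda)$ be the derivatives of $V\circ O_u$ at $u=0$. At $u=0$, the derivative $\partial_u\log\mathsf L_u$ is the compensated sum of $V'/V$ over the deaths in the family of $j$. The derivative $\partial_u^2\log\mathsf L_u$ is the compensated sum of $V''/V$, minus the sum of $(V'/V)^2$. Let $n_j(t)$ be the size of the family, and $Q_j=\Lambda^2K^{-1}\E\int_0^\vartheta n_j\,dt$. The fixation events are disjoint, so
\[
\sum_i|\partial_up_i|\leq C\sqrt{Q_j},\qquad\sum_i|\partial_u^2p_i|\leq C\big(Q_j+\sqrt{Q_j}\big).
\]
Since $\sum_jn_j=N$, we have $\sum_jQ_j\leq C\Lambda^2$ and $\sum_j\sqrt{Q_j}\leq C\Lambda\sqrt N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:soft}]
Constants $C_N$ in this proof do not depend on $\eps$. We have $\sum_j\cL_jh=0$, $|\cL_jh|\leq C_N\omega$, and
\[
|c_j-1+2\eps(\rho_j-m)|\leq C_N\eps^2\omega^2 .
\]
By \eqref{true}, \eqref{defg} and Lemma \ref{deriv}, the drift of $h$ in the soft system is at most
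\begin{equation}\label{drift}
\eps\wt g+C_N\eps^2(1+\omega^3),\qquad\text{where}\quad\wt g=\tfrac12+2Kg+CN^{7/10}\omega^2 .
\end{equation}
Recall that $K=\kappa N/2$. By Lemma \ref{response}, for every large $N$ the cylinder system satisfies
\begin{equation}\label{ideal}
\E\int_0^t\wt g\,du\leq-2t+C_N(1+\omega_0^2).
\end{equation}
Fix such an $N$.

In the soft system $\sum_jc_j=N$, so the total branching rate lies between $NK/2$ and $2NK$. Over a fixed time interval, the increase of $\max_j\rho_j$ and the decrease of $\min_j\rho_j$ are at most the number of branchings plus one, times the largest oscillation of the $N$ driving processes. So their moments are bounded by $C_N$. By Lemma \ref{takeover}, fixation occurs within time $C_N$ with probability at least $1/C_N$, from any configuration. Iterating, we obtain
\begin{equation}\label{spread}
\E\omega_t^4\leq C_N\big(1+e^{-t/C_N}\omega_0^4\big).
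\end{equation}

Fix $t_0$ and $\omega_*\geq1$. Drive the soft system and the cylinder system by the same Brownian motions and Poisson clocks. If $\omega_0\leq\omega_*$, then $c_j\to1$ on $[0,t_0]$ as $\eps\to0$. The function $V$ is Lipschitz uniformly in $\eps$, so the distance between the two systems tends to $0$ in probability, uniformly on $[0,t_0]$. By Lemma \ref{deriv}, $\wt g$ is Lipschitz on sets where $\omega$ is bounded, uniformly in $\eps$. Also $|\wt g|\leq C_N(1+\omega^2)$. Hence, for small $\eps$, the soft system satisfies \eqref{ideal} at $t=t_0$ up to an error of $1$ whenever $\omega_0\leq\omega_*$.

Using \eqref{spread} when $\omega_0>\omega_*$, we conclude that for every initial configuration of the soft system,
\[
\E\int_0^{t_0}\wt g\,du\leq-2t_0+C_N(1+\omega_0^2)+C_Nt_0\,\omega_0^4/\omega_*^2 .
\]
Choose $t_0$ large, then $\omega_*$ large, and then $\eps$ small. The Markov property, \eqref{drift} and \eqref{spread} give
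\[
\E h_t\leq h_0-\eps t+C_N(1+\omega_0^4)
\]
for all multiples $t$ of $t_0$. It remains to note that $\log R\leq\eps(h+\omega)$.
\end{proof}

\section{Application to polyhedral domains}\label{sec:poly}

We can now state our main result. By a pyramid we mean a closed convex cone in $\R^3$ with vertex $0$ and a square cross-section.

\begin{thm}\label{main}
There is $N_0$ such that for every $N\geq N_0$ one can find finitely many pyramids, any two of which meet only at $0$, with the following properties. Let $D$ be the complement of their union.

(i) For the $N$-particle Fleming-Viot type process in $D$, started from any configuration, almost surely $T_\infty<\infty$ and all particles converge to $0$ as $t\uparrow T_\infty$.

(ii) For every $d\geq3$, the $N$-particle process in the bounded polyhedral domain $(D\times\R^{d-3})\cap(-1,1)^d$ satisfies $\P(T_\infty<\infty)>0$ for every initial configuration.
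\end{thm}

Fix $N\geq3$, $\eps$ and $V$ as in Theorem \ref{thm:soft}. Write the killing rate of the soft system as $v(y/|y|)/|y|^2$, where $v$ is a smooth positive function on the unit sphere. From now on $\theta=y/|y|$, and constants may depend on $N$ and $v$.

For small $\alpha>0$ take a maximal $\alpha$-separated subset $\{\theta^i\}$ of the unit sphere. Let $\mathcal C_i$ be its Voronoi cells and $\mu_i=\int_{\mathcal C_i}v\asymp\alpha^2$. Let $F_\alpha$ be the union of closed spherical squares with centers $\theta^i$ and circumradii $\alpha e^{-\pi/\mu_i}$. Let $D_\alpha$ be the complement of the pyramids over these squares. We will show that $D=D_\alpha$ works for all small $\alpha$. Constants will not depend on $\alpha$.

Call a point \emph{safe} if its direction is at distance at least $\alpha^2$ from $F_\alpha$, and \emph{far} if this distance is at least $\alpha/10$. Let $\theta_t$ be Brownian motion on the unit sphere and $\zeta$ its hitting time of $F_\alpha$.

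\begin{lemma}\label{homog}
(i) The time $\zeta$ has an exponential tail, uniformly in $\theta_0$ and small $\alpha$.

(ii) Suppose that $\alpha\to0$ and that the starting points are safe and converge. Then $(\theta_\cdot,\zeta)$ converges in law to Brownian motion together with its killing time at the rate $v$.

(iii) As $\alpha\to0$, the probability that $\theta_t$ is not safe tends to $0$, uniformly in $\theta_0$ and $t\geq t_0>0$. It also does so uniformly in $t\geq0$ and far points $\theta_0$.
\end{lemma}

\begin{proof}
Define
\[
\Phi(\theta)=\frac1\pi\sum_i\int_{\mathcal C_i}\log\frac{|\theta-\theta'|}{|\theta-\theta^i|}\,v(\theta')\,d\theta' .
\]
Then $\frac12\Delta\Phi=v$ away from the points $\theta^i$. A cell at distance $r\geq3\alpha$ from $\theta$ contributes $O(\alpha^3/r)$. Hence
\[
\Phi(\theta)=\sum_i\frac{\mu_i}\pi\log^+\frac\alpha{|\theta-\theta^i|}+O(\alpha).
\]
So $|\Phi|\leq2$ outside $F_\alpha$, $\Phi=1+O(\alpha)$ on $\partial F_\alpha$, and $\Phi=O(\alpha)$ at safe points. The process $\Phi(\theta_{t\wedge\zeta})-\int_0^{t\wedge\zeta}v(\theta_u)\,du$ is a martingale. Thus $\E\zeta\leq C$, and (i) follows from the Markov property.

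Each component of the set of unsafe points has area $O(\alpha^4)$, and there are $O(\alpha^{-2})$ components. The transition density is bounded for $t\geq t_0$. At distance $r$ it is at most $C/r^2$ for all $t$, which gives the bound $O(\alpha^2\log(1/\alpha))$ for a far starting point. This proves (iii).

In (ii) the laws are tight by (i). By (iii), $\Phi(\theta_{t\wedge\zeta})-\1_{\{\zeta\leq t\}}\to0$ in $L^1$. So for any limit point, $\1_{\{\zeta\leq t\}}-\int_0^{t\wedge\zeta}v(\theta_u)\,du$ is a martingale with mean zero, in a filtration in which $\theta$ is a Brownian motion. Then $\1_{\{\zeta>t\}}\exp\int_0^tv(\theta_u)\,du$ is a martingale of finite variation. It is orthogonal to all martingales of the Brownian filtration, since these are continuous. Therefore $\P(\zeta>t\mid\theta_\cdot)=\exp(-\int_0^tv(\theta_u)\,du)$.
\end{proof}

Consider the process in $D_\alpha$ on a time interval. The branching times cut the interval into pieces. Let $W$ be the sum of the square roots of their lengths, plus the supremum of $R$ over the interval. If $R_0$ is the value of $R$ at the left endpoint, we call $1+\log(W/R_0)$ the \emph{cost} of the interval. The cost is subadditive under concatenation.

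In the clock $\int|y|^{-2}dt$ of a single particle, $\log|y|$ is a Brownian motion with drift $1/2$, independent of $\theta$. By Lemma \ref{homog} (i), its oscillation during the life of the particle has uniformly bounded moments. Consequently, so does the cost of the interval from any stopping time to the next branching.

\begin{lemma}\label{recover}
There are constants $C_1,C_2$ such that for small $\alpha$ the following holds. Call a configuration good if all particles are safe and $R\leq C_1\min_j|y_j|$. From any configuration in $D_\alpha$ there is a stopping time in $[T_1,T_\infty)$ at which the configuration is good, and the cost up to this time has $L^2$ norm at most $C_2$.
\end{lemma}

\begin{proof}
We describe an attempt that succeeds with probability at least $c$ and has cost bounded in $L^2$. The lemma follows by repeating it until the first success.

\emph{Step 1.} Wait for $N-1$ branchings. On the event $\Omega_j$ of Lemma \ref{takeover}, each particle is then at the position of a Brownian motion started from $y_j$ that has not yet been killed. There are $N^2$ such motions altogether. By the remark before the lemma, there is $C_3$ such that $R\leq C_3\min_j|y_j|$ with probability at least $N^{-2N}/2$. If this inequality does not hold, the attempt fails.

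\emph{Step 2.} We will wait until some particle is far. Rescale so that $\min_j|y_j|=1$, and let
\[
r=\Big(\sum_j\operatorname{dist}(y_j,\partial D_\alpha)^2\Big)^{1/2}.
\]
We proceed in rounds. A round that starts with $r=r_0$ ends at the first branching, or after time $r_0^2$, or when some particle has moved by $c_1r_0$, whichever comes first. A new round is started if no particle is far and the sum of the previous values of $r_0$ is at most $1/2$.

At the start of a round $r_0\leq C\alpha$. If $c_1$ is small then during the round each particle stays within angle $\alpha/5$ of one pyramid. Its distance to $\partial D_\alpha$ is then its distance to a convex set, which is a convex function with unit gradient. So between branchings $r$ is a Brownian motion plus a drift of at least $(N-1)/(2r)$.

At a branching $r$ increases. With probability at least $1/N$ the particle farthest from the boundary is the one that branches, and then $r^2$ is multiplied by at least $1+1/N$. With probability at least $c$, a round either ends with a branching or lasts for the full time $r_0^2$. Therefore the mean increase of $r$ in a round is at least $cr_0$. Since $r\leq C\alpha$ throughout, the sum of the values of $r_0$ over all rounds has mean at most $C\alpha$.

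There are only finitely many rounds. Otherwise $r$ would tend to $0$ in finite time, which is impossible because $r$ dominates a Bessel process of dimension $N$. The cost of this step is bounded. With probability $1-O(\alpha)$ the step ends with a far particle $j$ and with $R\leq4C_3\min_i|y_i|$. If it does not, the attempt fails.

\emph{Step 3.} Wait for $N-1$ more branchings. By Lemma \ref{homog} (i), each of the other particles dies within time $CR^2$ with probability at least $1/2$. By Lemma \ref{homog} (ii), particle $j$ lives longer than this with probability at least $c$. So $\P(\Omega_j)\geq c'$ by Lemma \ref{takeover}.

On $\Omega_j$ the final positions are values of Brownian motions started from the far point $y_j$ and not yet killed. They are evaluated at the largest of the other lifetimes, which is independent of each of these motions. By Lemma \ref{homog} (iii) and the argument of Step 1, the final configuration is good with probability at least $c'/2$, provided that $C_1$ is large and $\alpha$ is small.
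\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Consider configurations with $1=R\leq C_1\min_j|y_j|$. They form a compact set. Stop the process when the common clock of Section \ref{sec:soft} reaches $t$, or at the $l$-th branching if that is earlier. By Theorem \ref{thm:soft} and the moment bounds in its proof, we can choose $t$, and then $l$ and $C_4$, so that at this stopping time the soft system satisfies
\[
\E\max(\log R,-C_4)\leq-C_2-2
\]
for all such initial configurations.

Start the process in $D_\alpha$ from good configurations with $R=1$ that converge as $\alpha\to0$. By Lemma \ref{homog} (ii), the process converges in law to the soft system up to the first branching. The death time of a particle is independent of the motions of the others. So by Lemma \ref{homog} (iii), the new configuration is safe with probability tending to $1$. By induction we obtain convergence up to the $l$-th branching. The variables $\log^+R$ are uniformly integrable, by the bound on costs. Hence, for small $\alpha$ and every good configuration with $R=1$, the process in $D_\alpha$ satisfies
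\begin{equation}\label{hard}
\E\max(\log R,-C_4)\leq-C_2-1 .
\end{equation}

Fix such an $\alpha$. Use Lemma \ref{recover} to reach a good configuration. From then on run the process in cycles, each consisting of the above stopping rule followed by that of Lemma \ref{recover}. Let $R_k$ be the value of $R$ after $k$ cycles and $W_k$ the value of $W$ for the $k$-th cycle. Put $A_k=R_k/R_{k-1}$ and $B_k=W_k/R_{k-1}$. Then
\begin{equation}\label{perp}
\sum_{k\geq1}W_k=R_0\sum_{k\geq1}B_k\prod_{j=1}^{k-1}A_j .
\end{equation}

By scaling, \eqref{hard} and Lemma \ref{recover}, $\log A_k$ is bounded above by a variable with conditional mean at most $-1$ and bounded conditional second moment. The strong law for martingales gives $\limsup_kk^{-1}\sum_{j\leq k}\log A_j\leq-1$, a.s. The variables $\log B_k$ are bounded in $L^2$, so $k^{-1}\log B_k\to0$, a.s. Thus the series \eqref{perp} converges.

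Every cycle contains a branching. It follows that, a.s.,
\begin{equation}\label{roots}
\sum_{k\geq0}\sqrt{T_{k+1}-T_k}<\infty\qquad\text{and}\qquad\lim_{t\uparrow T_\infty}R=0 .
\end{equation}
In particular $T_\infty<\infty$.

(ii) Consider the process in $D\times\R^{d-3}$. Its first three coordinates form the process in $D$. Given these, the other coordinates move as independent Brownian motions between branchings. By \eqref{roots}, the sum of their oscillations over all intervals $[T_k,T_{k+1})$ has finite conditional mean. So the trajectories of all particles up to time $T_\infty$ are a.s. bounded.

If an initial configuration is multiplied by a factor tending to $0$ then, by scaling, the probability that no particle ever leaves $(-1,1)^d$ tends to $1$. Hence in the bounded domain extinction has positive probability for a set of initial configurations of positive Lebesgue measure. This domain is connected. So from any configuration the process enters that set at time $1$, without any branching, with positive probability.
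\end{proof}

\appendix

\section{}

Here we prove Theorem \ref{thm:wells} (iii), in the notation of Section \ref{sec:wells}. Weak convergence cannot show that a small family disappears completely, so we need a pointwise version of Lemma \ref{average}.

\begin{lemma}\label{corrector}
For every local sum $F$ there is a function $\chi$ with $|\chi|\leq CL\psi$ and
\[
\Lambda^{-1}H\chi=F-\overline F+o(1)\psi .
\]
If each $F_i$ is a positive multiple of $\varphi_i^2$, one can take $\chi\geq0$.
\end{lemma}

\begin{proof}
Let $k_i=\int F_i\varphi_i$. By the spectral gap, the equation $H_i\chi_i=F_i-k_i\varphi_i$ has a solution in $L^2(\R^2)$. The solution is smooth, and
\[
\chi_i=(1-\Delta/2)^{-1}(W_i\chi_i-F_i+k_i\varphi_i).
\]
The function in parentheses is $O(\varphi_i)$. The convolution of $K_0(\sqrt2|\cdot|)$ with itself is $O(|x|K_0(\sqrt2|x|))$ at infinity. Hence $|\chi_i|\leq C(1+|x|)\varphi_i$.

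If $F_i$ is a positive multiple of $\varphi_i^2$ then the function in parentheses is nonnegative outside a disc. So $\chi_i\geq-C\varphi_i$, and we add $C\varphi_i$ to $\chi_i$.

Let $\chi=\sum_w\chi_w$. Each point is within distance $CL$ of a well, so $|\chi|\leq CL\psi$. The error in the equation is supported near the wells, and it is $O(L/\Lambda)$ there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wells} (iii)]
Let $\chi_1$ and $\chi_2\geq0$ be the functions of Lemma \ref{corrector} for the local sums approximating $H\psi$ and $\kappa\psi^2$. Put $\wt\psi=\psi-\chi_1/\Lambda=(1+o(1))\psi$. By Lemma \ref{proj}, for large $N$,
\[
H\wt\psi\leq\sum_i(\beta_i+1)b_iu_i,\qquad\Lambda^{-1}H\chi_2\leq\kappa\psi^2-\tfrac12\sum_i\gamma_ib_iu_i .
\]
Define $\lambda(t)$ and $\phi_t$ by
\[
\lambda'=\frac{\kappa\lambda^2}{128(2+\lambda L^2/\Lambda)},\quad\lambda(0)=\lambda_0,\qquad
\phi_t=\lambda\wt\psi+\frac{\lambda^2}{32\Lambda}\chi_2 .
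\]
Then $\phi_t^2\geq\lambda^2\psi^2/2$ and $\partial_t\phi_t\leq\kappa\lambda^2\psi/128$. By the choice of $\lambda_0$,
\begin{equation}\label{super}
H\phi_t-\frac\kappa{16}\phi_t^2\leq\sum_i\Big(\lambda(\beta_i+1)-\frac{\lambda^2\gamma_i}{64}\Big)b_iu_i\leq-\frac{\kappa\lambda^2}{128}\psi\leq-\partial_t\phi_t .
\end{equation}

Let $\1_A$ mark the descendants of $A$, and put $f=\phi_t\1_A$ and $Y_t=\exp(-Z^N_t(f))$. The drift of $Y$, divided by $Y$, is $-Z^N((\partial_t\phi_t+H\phi_t)\1_A)$ plus nonnegative second order terms. We bound two of these terms from below.

The Brownian motion $B$ contributes $\frac\kappa2Z^N(f)^2$. Each unordered pair of particles $j,k$ gives two possible jumps of $Z^N(f)$, equal to $\pm q$ with $q=z^N|f_j-f_k|/N$. Each has rate at least $\kappa/4$, and $e^q-1-q\geq q^2/2$. So the jumps contribute at least $\frac\kappa8(z^N)^2(X(f^2)-X(f)^2)$. The total is at least $\frac\kappa8z^NZ^N(f^2)$. By \eqref{super}, $Y$ is a submartingale until $z^N$ hits $1/2$.

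The function $\lambda$ reaches a level $\ell$ within time $256/(\kappa\lambda_0)+128L^2\log(\ell/\lambda_0)/(\kappa\Lambda)$. The first term is at most $\delta/2$, so $\lambda(\delta)\geq\exp(c\Lambda/L^2)$. Since $\psi\geq\Lambda^{-C}$, we have $\min\phi_\delta/N\to\infty$. Thus $Y_\delta=o(1)$ on the event in (iii). As $Y\leq1$, optional stopping shows that the probability of this event is at most
\[
1-Y_0+o(1)\leq\lambda_0X_0(\psi\1_A)+o(1).\qedhere
\]
\end{proof}

\end{document}
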